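\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\LH}{\mathcal L(H)}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Symmetric spaces and infinite amplifications]{Symmetric spaces over
finite von Neumann algebras and over their infinite amplifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
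Huang, Sukochev and Zanin proved that $E(\cN)$ is isomorphic to
$Z_E^2(\cN\ot\LH)$ when $\cN$ is the hyperfinite $II_1$ factor $\cR$ and both
$E$ and its K\"othe dual have the Kruglov property. We extend this isomorphism
to three classes of non-hyperfinite algebras. For free products of diffuse
algebras, and for finite tensor products of such algebras and $\cR$, it holds
for every interpolation space $E$ between $L_1$ and $L_\infty$, with no Kruglov
condition. For interpolation spaces between reflexive $L_p$-spaces, it also
holds for $\cP\ot\cR$, where $\cP$ is any $II_1$ factor without property
$\Gamma$, and for the factors of all ICC hyperbolic groups, including those
with property (T).
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the following question.

\begin{quest}\label{question}
For which finite von Neumann algebras $\cN$ and which symmetric function spaces
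$E(0,1)$ is $E(\cN)$ isomorphic to a symmetric space over $\cN\ot\LH$?
\end{quest}

Its commutative prototype, which compares $(0,1)$ with $(0,\infty)$, was raised
by Mityagin \cite{Mi}. Johnson, Maurey, Schechtman and Tzafriri
\cite[Section 8]{JMST} (see also \cite[Theorem 2.f.1]{LT}) answered it using
the space $Z_E^2(0,\infty)$ defined by
\begin{equation}\label{defZ}
\norm{f}_{Z_E^2}=\norm{\mu(f)\chi_{(0,1)}}_E+\norm{\mu(f)\chi_{(1,\infty)}}_2<\infty,
\end{equation}
where $\mu(f)$ is the decreasing rearrangement of $|f|$. They proved that
$E(0,1)\approx Z_E^2(0,\infty)$ whenever $E$ is an interpolation space for
$(L_p,L_q)$ with $1<p<q<\infty$. Astashkin \cite{As} showed that it is enough
for $E$ and its K\"othe dual $E^\times$ to have the Kruglov property, which
means that integration against a Poisson process is bounded on them.

In the noncommutative setting even $E=L_p$ needs such a modification at
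infinity: for $1\le p\ne2<\infty$, the spaces $L_p(\cN)$ and $L_p(\cN\ot\LH)$
are not isomorphic \cite{HRS}. The closest earlier result is due to Huang,
Sukochev and Zanin.

\begin{thm}[{\cite[Theorem 1.4]{HSZ}}]\label{hsz}
Let $E(0,1)$ be separable or have the Fatou property, and let $E$ and
$E^\times$ have the Kruglov property. If $\cM$ is a semifinite algebra on a
separable Hilbert space, then $Z_E^2(\cM)$ is isomorphic to a complemented
subspace of $E(\cN)$ for some finite algebra $\cN$. Moreover,
$E(\cR)\approx Z_E^2(\cR\ot\LH)$, where $\cR$ is the hyperfinite $II_1$ factor.
\end{thm}

The proof uses the noncommutative Kruglov operator of \cite{JSZ}. That operator
takes values in an algebra built from the tensor powers of the original one,
and hyperfiniteness is what allows one to return to $\cR$. Our main theorem
contains Theorem \ref{hsz} and gives the isomorphism for three classes of
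non-hyperfinite algebras. Throughout, von Neumann algebras have separable
preduals, and a \emph{tracial algebra} is one with a fixed faithful normal
tracial state $\tau$.

\begin{thm}\label{main}
Let $E(0,1)$ be an interpolation space for $(L_1,L_\infty)$.
\begin{enumerate}
\item For every semifinite algebra $(\cM,\tau)$ there is a $II_1$ factor $\cN$,
independent of $E$, such that $Z_E^2(\cM)$ is isomorphic to a complemented
subspace of $E(\cN)$. If $\cM$ is hyperfinite, one can take $\cN=\cR$.
\item Let $\cN=\cN_1\ot\cdots\ot\cN_k$, where each $\cN_i$ is either a free
product of two diffuse tracial algebras or $\cR$. Then
\begin{equation}\label{iso}
E(\cN)\approx Z_E^2(\cN\ot\LH).
\end{equation}
\item If $E$ is an interpolation space for $(L_p,L_q)$ with $1<p<q<\infty$,
then \eqref{iso} also holds in the following cases:
\begin{enumerate}
\item $\cN=\bar\bigotimes_{k=1}^\infty\cP_k$, where each $\cP_k$ is a $II_1$
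factor without property $\Gamma$ or a matrix algebra $M_d$, $d\ge2$; in
particular, $\cN=\cP\ot\cR$ for any $II_1$ factor $\cP$ without property
$\Gamma$;
\item $\cN=L(G)$, where $G$ is an ICC hyperbolic group, or a finitely generated
torsion-free non-cyclic group which is hyperbolic relative to finitely many
proper subgroups with the rapid decay property.
\end{enumerate}
\end{enumerate}
For each $\cN$ in {\rm(2)} and {\rm(3)}, one unitary operator
$L_2(\cN\ot\LH)\to L_2(\cN)$ induces the isomorphism for all the spaces $E$
in question.
\end{thm}

Parts (1) and (2) apply to every separable or Fatou symmetric space. This
includes $L_1$ and $L_\infty$, which Theorem \ref{hsz} excludes. For $E=L_p$
with $p<1$, \eqref{iso} fails for every diffuse $\cN$ (Remark \ref{p<1}). We do
not decide whether \eqref{iso} holds for every $II_1$ factor, nor whether the
restriction on $E$ in part (3) is necessary.

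In place of the Kruglov operator we use an isometry which packs all the rows of
an infinite matrix over $\cN$ into one row. Its construction depends on the
algebra and draws on the following earlier ideas.

For free products we adapt the standard Fock space proof of the free Khintchine
and Rosenthal inequalities \cite{HP,V,JPX}. That freeness removes the need for
the Kruglov property was shown for the Johnson--Schechtman inequalities in
\cite{SZ}. We transfer the resulting estimate to $\cR$ by infinitely many
applications of the strong convergence theorem of \cite{HT}. The quantity
preserved in this induction is related to Lehner's norm formula \cite{Le}.

In case (3a), Connes' spectral gap theorem \cite{C} takes the place of
independent copies of $\cN$. In case (3b), we use Fourier multipliers adapted
to a boundary of $G$, and no embedding of $L(G)$ into itself is needed. The
estimate follows the Cotlar identity method of Mei and Ricard \cite{MR}, whose
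length independent Rosenthal inequality is its precursor for free groups; see
also \cite{GPX,Me}. A Haagerup-type inequality was used by Lu and Xia \cite{LX}
to compensate for the failure of that identity on short words in graph
products.

\section{Preliminaries}

\subsection{Symmetric function spaces}
We follow \cite{LT} and normalize $\norm{\chi_{(0,1)}}_E=1$. Separable and
Fatou symmetric spaces are interpolation spaces for $(L_1,L_\infty)$
\cite[Theorem 2.a.10]{LT}. For a couple $(X_0,X_1)$, put
$$K(t,x;X_0,X_1)=\inf\{\norm{x_0}_{X_0}+t\norm{x_1}_{X_1}:x=x_0+x_1\}.$$
We use Sparr's theorem \cite{Sp}: if $E$ is an interpolation space for
$(L_p,L_q)$, $1\le p<q\le\infty$, if $f\in E$, and if
$K(t,g;L_p,L_q)\le K(t,f;L_p,L_q)$ for all $t>0$, then $g\in E$ and
$\norm g_E\le C_E\norm f_E$.

\subsection{Noncommutative symmetric spaces}
See \cite{DPS,PX} for background. Let $\mu(x)$ be the singular value function
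of a $\tau$-measurable operator $x$. For a tracial algebra $\cN$, the space
$E(\cN)$ is defined by $\norm x_E=\norm{\mu(x)}_E<\infty$. For a semifinite
algebra $\cM$, the space $Z_E^2(\cM)$ is defined by \eqref{defZ}. Note that
$Z_E^2(\cN)=E(\cN)$ when $\cN$ is tracial.

We write $\cN^\infty=\cN\ot\LH$, denote its trace by $\Tr$, and regard its
elements as matrices $x=\sum x_{ij}\otimes e_{ij}$. The algebras $M_n(\cN)$ are
its upper left corners. The notation $\cB\hookrightarrow\cN$ means that there
is a normal unital trace-preserving embedding of $\cB$ into $\cN$.

For $2\le q\le\infty$, let $\norm x_{(q)}=\max\{\norm x_2,\norm x_q\}$. The
Hilbert space adjoint of a map $T$ between $L_2$-spaces is denoted by
$T^\dagger$.

\begin{defi}
Let $2<q\le\infty$. A bounded operator $T:L_2(\cM_1)\to L_2(\cM_2)$ is
\emph{$q$-regular} if $T$ and $T^\dagger$ are bounded for the norms
$\norm\cdot_{(q)}$.
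\end{defi}

Sums and products of $q$-regular operators are $q$-regular. So are the
isometries induced by normal trace-preserving $*$-homomorphisms, unital or not.
By Lemma \ref{interp}, a $q$-regular operator induces a bounded map
$Z_E^2(\cM_1)\to Z_E^2(\cM_2)$ for every interpolation space $E$ of
$(L_{q'},L_q)$, where $1/q+1/q'=1$.

\subsection{Compressions}
\begin{defi}
A \emph{compression} of a tracial algebra $\cN$ is an isometry of
$L_2(\cN^\infty)$ of the form
$$S(x)=\sum_{i,j}S_i(x_{ij})\otimes e_{1j},$$
where $S_1,S_2,\dots$ are linear isometries of $L_2(\cN)$ with pairwise
orthogonal ranges.
\end{defi}

Except in the case of groups, our compressions come from the following data.

\begin{defi}
A \emph{$q$-system} for $\cN$ consists of a tracial algebra $\cB\supset\cN$
with $\cB\hookrightarrow\cN$, and unitaries $u_1,u_2,\ldots\in\cB$ such that
$\tau(yu_i^*u_j)=0$ for $y\in\cN$, $i\ne j$, and
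\begin{equation}\label{system}
\norm{Ux}_q\le C\norm x_{(q)},\qquad x\in M_n(\cN),\quad
U=\sum_{i\le n}u_i\otimes e_{1i},
\end{equation}
with $C$ independent of $n$.
\end{defi}

\begin{lem}\label{systemlemma}
An algebra with a $q$-system has a $q$-regular compression.
\end{lem}
\begin{proof}
The maps $y\mapsto u_iy$ are isometries from $L_2(\cN)$ to $L_2(\cB)$ with
orthogonal ranges. Hence $x\mapsto Ux$ extends to an isometry
$S:L_2(\cN^\infty)\to L_2(\cB^\infty)$. Balls of $L_2\cap L_q$ are closed in
$L_2$, so \eqref{system}, applied to truncations of $x$, shows that $S$ is
bounded for $\norm\cdot_{(q)}$.

Let $p=q'$ and $1/p=1/2+1/r$. For $x=v|x|\in M_n(\cN)$, H\"older's inequality
gives
$$\norm{Ux}_p\le\norm{Uv|x|^{p/2}}_2\,\norm{|x|^{1-p/2}}_r=\norm x_p.$$
By duality, $\norm{S^\dagger y}_q\le\norm y_q$ for $y\in L_2\cap L_q$. It
remains to compose $S$ with the embedding $\cB^\infty\to\cN^\infty$.
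\end{proof}

We also fix notation for free products. Let $\cF$ be tracial and let $g_i$ be
the generating Haar unitaries of the copies of $L(\mathbb Z)$ in
$\cF*L(\mathbb Z)*L(\mathbb Z)*\cdots$. On the $L_2$-space of this algebra, let
$Q_i^+$ (respectively, $Q_i^-$) be the projection onto the closed span of the
reduced words which begin with a positive (respectively, negative) power of
$g_i$. These projections are pairwise orthogonal. For the left action,
inspection of the first letter gives
\begin{equation}\label{fock}
g_i^*=g_i^*Q_i^++Q_i^-g_i^*,\qquad
Q_i^-yQ_j^-=\delta_{ij}\tau(y)Q_i^-\quad(y\in\cF).
\end{equation}

\section{Main results}

We begin with a form of Pe\l czy\'nski's decomposition method.

\begin{prop}\label{decomp}
If $\cN$ has a $q$-regular compression $S$, then there is a $q$-regular unitary
$L_2(\cN^\infty)\to L_2(\cN)$, which depends only on $S$. Consequently,
\eqref{iso} holds for every interpolation space $E$ of $(L_{q'},L_q)$.
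\end{prop}
\begin{proof}
Put $\cM=\cN^\infty$ and $T(x)=S(S(x^*)^*)$. The matrix $S(x^*)^*$ is supported
on the first column, so $T(x)$ is supported on the entry $(1,1)$. Thus $T$ is a
$q$-regular isometry $L_2(\cM)\to L_2(\cN)$.

Shifting the diagonal gives a $q$-regular unitary
$W_1:L_2(\cM\oplus\cN)\to L_2(\cM)$:
$$W_1(x,y)=x-\sum_ix_{ii}\otimes e_{ii}+\sum_ix_{ii}\otimes e_{i+1,i+1}
+y\otimes e_{11}.$$
Since $\cM\cong\cM\ot\LH$ with preservation of the trace, the same formula
gives a $q$-regular unitary $W_2:L_2(\cM\oplus\cM)\to L_2(\cM)$. Then
$$W_3(x,y)=TW_2(x,T^\dagger y)+y-TT^\dagger y$$
is a $q$-regular unitary $L_2(\cM\oplus\cN)\to L_2(\cN)$. Take
$W_3W_1^\dagger$, and apply Lemma \ref{interp} to it and to its inverse.
\end{proof}

The next two lemmas give the systems needed for Theorem \ref{main}(2).

\begin{lem}\label{free}
Let $\cF=\cA_1*\cA_2$ with $\cA_1,\cA_2$ diffuse. If $\cK=\mathbb C$, or if
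$\cK$ has an $\infty$-system, then $\cF\ot\cK$ has an $\infty$-system.
\end{lem}
\begin{proof}
Take Haar unitaries $a\in\cA_1$ and $b\in\cA_2$. The algebras $a\cA_2a^*$ and
$b^k\cA_1b^{-k}$, $k\ge1$, are free, because an alternating product of their
centered elements is a reduced word in $\cA_1*\cA_2$. Hence
$\cF_1=\cF*L(\mathbb Z)*L(\mathbb Z)*\cdots\hookrightarrow\cF$.

Let $(\cB,(v_i))$ be the system for $\cK$. If $\cK=\mathbb C$, put
$\cB=\mathbb C$ and $v_i=1$. In both cases,
\begin{equation}\label{diag}
\Big\|\sum_iv_ib_iv_i^*\Big\|_\infty\le
C^2\max\Big\{\max_i\norm{b_i}_\infty,\sum_i\tau(b_i)\Big\},\qquad b_i\in\cK_+.
\end{equation}
This is trivial for $\cK=\mathbb C$. Otherwise it is \eqref{system} for the
diagonal matrix with entries $b_i^{1/2}$.

Set $u_i=g_i\otimes v_i\in\cF_1\ot\cB$. The orthogonality condition holds by
freeness. Let $x\in M_n(\cF\ot\cK)$ and let $\xi\in L_2(\cF_1\ot\cB)$ be a unit
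vector. By \eqref{fock}, $u_i^*\xi=\eta_i+\zeta_i$, where
$\eta_i=u_i^*(Q_i^+\otimes1)\xi$ and $\zeta_i=(Q_i^-\otimes1)u_i^*\xi$. The
column $\eta=(\eta_i)$ has norm at most one, so
$\norm{x^*\eta}\le\norm x_\infty$. With
$b_i=(\tau\otimes\mathrm{id})((xx^*)_{ii})$, \eqref{fock} and \eqref{diag} give
$$\norm{x^*\zeta}^2=\sum_i\langle(Q_i^-\otimes b_i)u_i^*\xi,u_i^*\xi\rangle
\le\Big\|\sum_iv_ib_iv_i^*\Big\|_\infty\le C^2\norm x_{(\infty)}^2.$$
Therefore $\norm{Ux}_\infty\le(1+C)\norm x_{(\infty)}$.
\end{proof}

For $\cR$ we use the following form of strong convergence. For every $d$ there
are unitaries $w_N\in M_d\otimes M_N$ such that the norm and the normalized
trace of every $*$-polynomial in $w_N$ and elements of $M_d\otimes1$ converge
to those of the same polynomial in $M_d*L(\mathbb Z)$, with the Haar generator
$w$ in place of $w_N$. This follows from \cite[Theorem A]{HT} applied to the
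blocks of a GUE matrix of size $dN$, taking for $w_N$ a fixed continuous
function of that matrix; see also \cite{CM}.

\begin{lem}\label{hyperfinite}
The factor $\cR$ has an $\infty$-system.
\end{lem}
\begin{proof}
A \emph{configuration} consists of a tracial algebra $B$, a unital full matrix
subalgebra $A\subset B$, and unitaries $u_1,\dots,u_n\in B$, $n\ge0$. Regard
$U=(u_1,\dots,u_n)$ as an operator $L_2(B)^n\to L_2(B)$. Let $e$ be the
projection of $L_2(B)$ onto $L_2(A)$. It commutes with $A$, and we let it act
coordinatewise on $L_2(B)^n$. For $h\in M_n(A)$ with $1\le h\le2$, put
$$X_h=e+U\big(1-h^{-1}(1-e)\big)U^*.$$
Call the configuration \emph{$c$-good} if $\norm{X_h}\le c+\Tr(h-1)$ for all
such $h$. We have
\begin{equation}\label{lower}
0\le U(1-h^{-1})U^*\le X_h
\end{equation}
and
\begin{equation}\label{var}
\langle X_h\xi,\xi\rangle=\min_{e\zeta=0}
\big(\norm{e\xi}^2+\norm{U^*\xi-\zeta}^2+\langle(h-1)\zeta,\zeta\rangle\big),
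\end{equation}
the minimum being attained at $\zeta=h^{-1}(1-e)U^*\xi$.

\emph{Step 1: free extensions.} Suppose that the configuration is $c$-good and
that $B=A\otimes D$ is a full matrix algebra. We claim that the following two
configurations are $c$-good:
\begin{enumerate}
\item[(a)] $B'=B*L(\mathbb Z)$ and $A'=A$, with the Haar generator $u_{n+1}$
added to the list of unitaries;
\item[(b)] $B'=A\otimes(D*M_2)$ and $A'=A\otimes M_2$, with the same unitaries.
\end{enumerate}
Let $e'$ be the projection onto $L_2(A')$. As a left $B$-module,
$L_2(B')=L_2(B)\otimes K$, where $K$ is spanned by $1$ and the reduced words
whose first letter lies in $L(\mathbb Z)$ in case (a), and in $M_2$ in case
(b). The projection $P=e\otimes1$ commutes with $A$, and $P\ge e'$. Formula
\eqref{var} also holds for $X_h\otimes1$. Hence, given $h$ and a unit vector
$\xi\in L_2(B')$, there is $\zeta\in L_2(B')^n$ with $P\zeta=0$ and
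\begin{equation}\label{induct}
\norm{P\xi}^2+\norm{U^*\xi-\zeta}^2+\langle(h-1)\zeta,\zeta\rangle
\le c+\Tr(h-1).
\end{equation}

In case (a), let $h'\in M_{n+1}(A)$ with $1\le h'\le2$, and let $h$ be its
upper left $n\times n$ corner. The projections $Q^\pm$ attached to $u_{n+1}$
satisfy $e'+Q^++Q^-\le P$. Extend $\zeta$ by $\zeta_{n+1}=Q^-u_{n+1}^*\xi$, so
that $e'\zeta_{n+1}=0$. By \eqref{fock},
$$\norm{e'\xi}^2+\norm{u_{n+1}^*\xi-\zeta_{n+1}}^2
=\norm{e'\xi}^2+\norm{Q^+\xi}^2\le\norm{P\xi}^2.$$
Since $A\zeta_{n+1}$ lies in the range of $P$, it is orthogonal to
$\zeta_1,\dots,\zeta_n$. By \eqref{fock} again, passing from $h$ to $h'$
therefore increases the last term on the left of \eqref{induct} by at most
$\tau(h'_{n+1,n+1}-1)$. Now \eqref{var} proves the claim.

In case (b), the range of $1-P$ is $L_2(A)$ tensored with the closed span of
the words beginning in $D$. Thus $(1-P)y(1-P)=\mathbb E_A(y)(1-P)$ for
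$y\in A'$, where $\mathbb E_A$ is the conditional expectation. Given
$h'\in M_n(A')$ with $1\le h'\le2$, take $h=\mathbb E_A(h')$ entrywise. Then
$\Tr h=\Tr h'$ and $\langle h'\zeta,\zeta\rangle=\langle h\zeta,\zeta\rangle$.
The claim follows from \eqref{induct} and \eqref{var}.

\emph{Step 2: return to matrices.} In case (a), take $M_d=B$, and put
$B_N=B\otimes M_N$, $A_N=A$ and $u_{n+1}=w_N$. In case (b), take
$M_d=D\otimes M_2$, and put
$$B_N=A\otimes D\otimes M_2\otimes M_N,\qquad A_N=A\otimes w_NM_2w_N^*;$$
note that $D$ and $wM_2w^*$ are free. In both cases we identify $A_N$ with
$A'$. We claim that, given $\varepsilon>0$, one of these configurations is
$(c+\varepsilon)$-good.

Fix a free ultrafilter $\omega$. Let $\mathcal C\subset B'$ be the
$C^*$-algebra generated by $B$, $A'$ and the unitaries. Strong convergence,
tensored with $A$ in case (b), gives a trace-preserving $*$-homomorphism
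$\sigma$ from $\mathcal C$ into the norm ultraproduct of the $B_N$. It acts on
the Hilbert space ultraproduct of the spaces $L_2(B_N)$. The subspace
$\mathcal H_0=\overline{\sigma(\mathcal C)1}$ is a copy of $L_2(B')$. As
$\dim A_N$ is constant, the ultraproduct of the projections onto $L_2(A_N)$ is
the projection onto $\sigma(A')1\subset\mathcal H_0$.

Denote the operators of the new configurations by $X_h^{(N)}$ and $X'_h$. The
ultraproduct of the $X_h^{(N)}$ equals $X'_h$ on $\mathcal H_0$, and equals
$\sigma(U(1-h^{-1})U^*)$ on $\mathcal H_0^\perp$. By \eqref{lower} and Step 1,
$$\lim_\omega\norm{X_h^{(N)}}\le\norm{X'_h}\le c+\Tr(h-1).$$
The functions $h\mapsto\norm{X_h^{(N)}}$ are equi-Lipschitz on a compact set,
so their convergence is uniform. This proves the claim.

\emph{Step 3: the limit.} The configuration $A=B=\mathbb C$, $n=0$, is
$1$-good. Apply (a) and (b) alternately, each followed by Step 2, with errors
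of sum at most $1$. We obtain increasing sequences of matrix algebras
$A_k\subset B_k$, with $A_k\cong M_{2^k}$, and unitaries $u_k\in B_k$, such
that $(A_k\subset B_k;u_1,\dots,u_k)$ is $2$-good. Their tracial completions
$\cA\subset\cB_0$ are both isomorphic to $\cR$.

Let $x\in M_k(A_k)$ with $\norm x_{(\infty)}\le1$, and put $h=1+xx^*$. Then
$xx^*\le2(1-h^{-1})$, so \eqref{lower} gives $\norm{Ux}_\infty^2\le6$.
Approximating by conditional expectations onto the $A_k$, we get \eqref{system}
for all $x\in M_n(\cA)$.

Finally, replace $u_i$ by $u_i\otimes r_i\in\cB=\cB_0\ot L_\infty(0,1)$, where
the $r_i$ are the Rademacher functions. This gives the orthogonality condition.
It preserves \eqref{system}, since changing the signs of the rows of $x$ does
not change $\norm x_{(\infty)}$. Also $\cB\hookrightarrow\cR\cong\cA$.
\end{proof}

We turn to case (3a). An \emph{average} on a tracial algebra will mean a convex
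combination of inner automorphisms. Connes \cite[Theorem 2.1]{C} proved that a
$II_1$ factor $\cP$ without property $\Gamma$ contains unitaries
$v_1,\dots,v_r$ with
$$\norm{y-\tau(y)}_2\le C\max_j\norm{v_jyv_j^*-y}_2,\qquad y\in L_2(\cP).$$
The same is clearly true for $M_d$. The average
$\frac12\mathrm{id}+\frac1{4r}\sum_j(\operatorname{Ad}v_j+\operatorname{Ad}v_j^*)$
then has norm less than one on $L_2^0(\cP)=L_2(\cP)\ominus\mathbb C$. Its
powers are averages of arbitrarily small norm on $L_2^0(\cP)$.

\begin{lem}\label{gap}
An algebra $\cN$ as in Theorem \ref{main}{\rm(3a)} has a system which is a
$q$-system for all $4\le q<\infty$.
\end{lem}
\begin{proof}
Choose averages $\Psi_k$ on $\cP_k$ of norm at most $2^{-k}$ on
$L_2^0(\cP_k)$. Each is the mean of inner automorphisms indexed by a finite
probability space $\Omega_k$. A point $\omega\in\Omega=\prod_k\Omega_k$
determines a product automorphism $\alpha_\omega$ of $\cN$, and
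$\Psi=\int\alpha_\omega\,d\omega=\bigotimes_k\Psi_k$.

Consider the average
$\Theta_m=\Psi_1^m\otimes\cdots\otimes\Psi_m^m\otimes\mathrm{id}$ on $\cN$.
Every tensor factor of $\Theta_m\Psi$ has norm at most $2^{-m}$ on centered
elements. The orthogonal decompositions
$L_2(\cP_k)=\mathbb C\oplus L_2^0(\cP_k)$ show that $\Theta_m\Psi$ has norm at
most $2^{-m}$ on $L_2^0(\cN)$.

Let $\cR_0=L_\infty(\Omega^{\mathbb Z})\rtimes\mathbb Z\cong\cR$ be the
Bernoulli crossed product, with shift unitary $s$. Embed $\cN$ into
$L_\infty(\Omega^{\mathbb Z})\ot\cN\subset\cR_0\ot\cN$ by
$\pi(y)((\omega_l)_l)=\alpha_{\omega_0}(y)$. The conjugates of
$\pi(y)-1\otimes\Psi(y)$ by the unitaries $s^l\otimes1$ are independent and
have mean zero, so they are orthogonal. Hence the average
$$\Phi=(\mathrm{id}\otimes\Theta_m)\circ
\frac1N\sum_{l=1}^N\operatorname{Ad}(s^l\otimes1)$$
satisfies $\norm{\Phi\pi(y)-\tau(y)}_2\le(N^{-1/2}+2^{-m})\norm y_2$.

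From now on identify $\cN$ with $\pi(\cN)$, and call the larger algebra
$\cN_1$. Choose averages $\Phi_i$ on $\cN_1$ for which the last constant is at
most $2^{-i}$. Interpolation with the trivial bound on $L_\infty$ gives
\begin{equation}\label{gapq}
\norm{\Phi_i(y)-\tau(y)}_{q/2}\le2\cdot2^{-4i/q}\norm y_{q/2},\qquad y\in\cN.
\end{equation}
Let $u_i\in\cB=L_\infty(0,1)\ot\cN_1$ be independent, symmetrically
distributed, finitely valued random unitaries with
$\int_0^1u_iyu_i^*=\Phi_i(y)$. They satisfy the orthogonality condition. An
infinite tensor product of nontrivial finite factors absorbs $\cR$, so
$\cB\hookrightarrow\cR\ot\cN\cong\cN$.

Let $x\in M_n(\cN)$ and $b_i=(xx^*)_{ii}$. The elements
$d_i=(u_i\otimes e_{1i})x$ are martingale differences for the filtration
generated by $M_n(\cN_1)$ and the successive random choices, and $Ux=\sum d_i$.
The noncommutative Burkholder inequality \cite[Theorem 5.1]{JX} bounds
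$\norm{\sum d_i}_q$ by a constant $C_q$ times
$$\max\Big\{\Big(\sum\norm{d_i}_q^q\Big)^{1/q},\
\Big\|\sum\mathbb E_{i-1}d_i^*d_i\Big\|_{q/2}^{1/2},\
\Big\|\sum\mathbb E_{i-1}d_id_i^*\Big\|_{q/2}^{1/2}\Big\}.$$
Here $\sum\norm{d_i}_q^q=\sum\norm{b_i}_{q/2}^{q/2}\le\norm x_q^q$ and
$\sum\mathbb E_{i-1}d_i^*d_i=x^*x$. By \eqref{gapq},
$$\Big\|\sum\mathbb E_{i-1}d_id_i^*\Big\|_{q/2}
=\Big\|\sum\Phi_i(b_i)\Big\|_{q/2}
\le\norm x_2^2+2\sum_{i\ge1}2^{-4i/q}\norm x_q^2.$$
This proves \eqref{system}.
\end{proof}

In the next three lemmas, $G$ is a finitely generated group with the rapid
decay property. We assume that it is hyperbolic relative to a finite family of
proper subgroups, one of which is an undistorted free group $\Lambda$ of rank
two. Write $|g|$ for the word length and
$(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. Elements of $G$ are identified with the
corresponding unitaries of $L(G)$.

Rapid decay means that there is a polynomial $P\ge1$ such that
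$\norm y_\infty\le P(n)\norm y_2$ whenever $y\in\mathbb CG$ is supported in the
ball of radius $n$. The same inequality holds for finite matrices with such
entries, since $\norm y_\infty^2\le\sum\norm{y_{ij}}_\infty^2$.

We need two facts about the Bowditch boundary $X$ of $G$, a compact metrizable
$G$-space. First, $\Lambda$ is the stabilizer of a point $o\in X$, and it acts
properly and cocompactly on $X\setminus\{o\}$ \cite{Bo}. For the second, give
an edge of the Cayley graph at distance $n$ from the identity the length
$\theta^n$. Let $\rho$ be the resulting Floyd metric and $\partial G$ the
boundary of its completion. For $\theta<1$ close to $1$, there are a compatible
metric $\bar\rho$ on $X$ and an equivariant $1$-Lipschitz map
$F:(\partial G,\rho)\to(X,\bar\rho)$; see \cite{Ge}, \cite[Section 3]{GP} and
\cite[Section 2.2]{PY}.

\begin{lem}\label{geometry}
There are $t\in G$, functions $m_1,m_2:G\to[0,1]$, elements $a_i\in\Lambda$,
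sets $V_i\subset G$ {\rm(}$i\ge1${\rm)}, and constants $C$ and $0<\kappa<1$
such that:
\begin{enumerate}
\item[(i)] $m_1(g)^2+m_2(t^{-1}g)^2=1$ for all $g\in G$;
\item[(ii)] each $m\in\{m_1,m_2\}$ vanishes at $1$ and on all $V_i$, and
$$m(ga)=m(g),\qquad|m(g)-m(h)|\le C\kappa^{(g|h)}
\qquad(g,h\in G,\ a\in\Lambda);$$
\item[(iii)] the sets $a_i(G\setminus V_i)$ are pairwise disjoint;
\item[(iv)] for each $n\ge0$, the sets $kV_j$, indexed by the pairs $(k,j)$
with $|k|\le n<j$, are pairwise disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{holder}
\bar\rho(go,ho)\le C\kappa^{(g|h)}.
\end{equation}
By the triangle inequality, the $r$-th vertex of a geodesic from $g$ to $h$ has
length at least $(g|h)+|r-r_0|$, where $r_0=|g|-(g|h)$. Hence
$\rho(g,h)\le C\theta^{(g|h)}$.

Let $s$ be a generator of $\Lambda$, so that $|s^l|\ge c|l|$ for some $c>0$.
The sequences $s^{\pm l}$ converge to points $s^\pm\in\partial G$ fixed by $s$.
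The only fixed point of $s$ in $X$ is $o$, so $F(gs^\pm)=go$. Given $g$, let
$l_0$ minimize $|gs^l|$. Then $c|l-l_0|\le2|gs^l|$ for all $l$. If $ll_0\le0$,
it follows that
$$|g|+|l|\le|gs^{l_0}|+|s|\,|l-l_0|\le(1+2|s|/c)\,|gs^l|.$$
Summing $\rho(gs^l,gs^{l\pm1})\le C\theta^{|gs^l|}$ along this half-line gives
$\rho(g,gs^\pm)\le C\kappa^{|g|}$ for one choice of sign, with
$\theta\le\kappa<1$ independent of $g$. Since $(g|h)\le\min\{|g|,|h|\}$,
\eqref{holder} follows.

Take $t\notin\Lambda$ and a Lipschitz function $\psi:X\to[0,\pi/2]$ equal to
$0$ near $o$ and to $\pi/2$ near $to$. Put
$$m_1(g)=\sin\psi(go),\qquad m_2(g)=\cos\psi(tgo).$$
Then (i) holds, and both functions are right $\Lambda$-invariant. The
inequality in (ii) follows from \eqref{holder} and $(tg|th)\ge(g|h)-|t|$. Both
functions vanish when $go$ lies in a small neighborhood $O_0$ of $o$. Choose
neighborhoods $O_0\supset O_1\supset\cdots$ of $o$ with
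$kO_n\cap O_n=\emptyset$ for $k\notin\Lambda$, $|k|\le2n$.

Let $X_0\subset X\setminus\{o\}$ be compact with
$\Lambda X_0=X\setminus\{o\}$. In every coset $\Lambda g$ choose a
representative $r$ with $ro\in X_0\cup\{o\}$, and write $g=\pi(g)r$. The map
$\pi:G\to\Lambda$ is left $\Lambda$-equivariant. By properness, $go\in O_n$
whenever $\pi(g)$ lies outside a finite set depending on $n$.

A \emph{cone} in $\Lambda$ is the set of reduced words with a given nonempty
prefix. Fix an infinite reduced word which is not eventually periodic; its
stabilizer in $\Lambda$ is trivial. Its sufficiently long prefixes define
strictly decreasing cones $Y_n$, $n\ge0$, such that
$$\pi^{-1}(Y_n)o\subset O_n,\qquad kY_n\cap Y_n=\emptyset
\quad(k\in\Lambda,\ 0<|k|\le2n).$$
Choose cones $V_i'\subset Y_i\setminus Y_{i+1}$ and put $V_i=\pi^{-1}(V_i')$.
Then $m_1,m_2$ vanish on $V_i$. Let $i,j>n$, $|k|\le2n$ and $(k,j)\ne(1,i)$.
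Then $kV_j\cap V_i=\emptyset$: use $O_n$ if $k\notin\Lambda$, use $Y_n$ if
$1\ne k\in\Lambda$, and use the disjointness of the $V'_i$ if $k=1$. This
proves (iv).

Finally, let $v_i$ be the prefix defining $V_i'$, and choose words $w_i$
defining pairwise disjoint cones. Put $a_i=w_ic_iv_i^{-1}$, with a letter $c_i$
chosen so that this word is reduced. Then $a_i(\Lambda\setminus V_i')$ lies in
the cone of $w_i$. Equivariance of $\pi$ gives (iii).
\end{proof}

Let $I_n$ be the set of triples $(i,k,j)\in\mathbb N\times G\times\mathbb N$
with $|k|=n$, omitting the triples $(i,1,i)$ when $n=0$. The lengths of the
$a_i$ are unbounded, but rapid decay persists in the following form.

\begin{lem}\label{haagerup}
For finitely supported scalars $c_{ij}(k)$ on $I_n$,
$$\Big\|\sum_{I_n}c_{ij}(k)\,a_ika_j^{-1}\Big\|_\infty\le P_1(n)\norm c_2,
\qquad P_1(n)=(n+1)(P(n)+2).$$
\end{lem}
\begin{proof}
Put $c_{ij}=\sum_kc_{ij}(k)k$. On $\ell_2(G)$ write $a_i=a_i'+b_i$, where
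$b_i=a_i\chi_{V_i}$ for $i>n$ and $b_i=0$ for $i\le n$. By Lemma
\ref{geometry}(iii), $\sum a'_ia_i'^*\le n+1$. Rapid decay therefore gives
$$\Big\|\sum a'_ic_{ij}a_j'^*\Big\|\le(n+1)P(n)\norm c_2.$$
By Lemma \ref{geometry}(iv), $\sum b_ic_{ij}b_j^*=0$, and for
$\xi\in\ell_2(G)$ the vectors $kb_j^*\xi$, $|k|=n$, are pairwise orthogonal.
Hence
$$\Big\|\sum a_i'c_{ij}b_j^*\xi\Big\|^2
\le(n+1)\sum_i\Big\|\sum_{j,k}c_{ij}(k)kb_j^*\xi\Big\|^2
\le(n+1)\norm c_2^2\norm\xi^2.$$
The remaining term is the adjoint of a term of this form.
\end{proof}

\begin{lem}\label{group}
The algebra $L(G)$ has a compression which is $q$-regular for all $q=2^r$,
$r\ge2$.
\end{lem}
\begin{proof}
Let $m\in\{m_1,m_2\}$ and let $M$ be the Fourier multiplier $M(g)=m(g)g$. By
Lemma \ref{geometry}(ii) and (iii), the operators
$$R(x)=\sum_{i,l}a_iM(x_{il})\otimes e_{1l},\qquad
R^\dagger(x)=\sum_{i,l}M(a_i^{-1}x_{1l})\otimes e_{il}$$
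are mutually adjoint contractions of $L_2(L(G)^\infty)$. They preserve the
$*$-algebra $\cA$ of finite matrices over $\mathbb CG$. For
$T\in\{R,R^\dagger\}$ and $x\in\cA$, consider the error in Cotlar's identity,
$$D_T(x)=T(x)T(x)^*-T\big(xT(x)^*\big)-T\big(xT(x)^*\big)^*
+T\big(T(xx^*)^*\big).$$
We claim that
\begin{equation}\label{defect}
\norm{D_T(x)}_{(\infty)}\le C\norm x_2^2.
\end{equation}

Define a sesquilinear map on $\mathbb CG$ by
$$\Delta(y,z)=M(y)M(z)^*-M\big(yM(z)^*\big)-M\big(zM(y)^*\big)^*
+M\big(M(zy^*)^*\big).$$
For $g,h\in G$ and $k=gh^{-1}$, we have
$$\Delta(g,h)=\big(m(g)-m(k)\big)\big(m(h)-m(k^{-1})\big)\,k.$$
Since $(g|k)+(h|k^{-1})=|k|$, the coefficient is at most $C\kappa^{|k|}$ in
modulus.

Put $z_{il}=x_{il}$ if $T=R$, and $z_{il}=a_i^{-1}x_{1l}$ if $T=R^\dagger$. Let
$\Delta_{ij}=\sum_l\Delta(z_{il},z_{jl})$. Right $\Lambda$-invariance of $m$
means that $M(ya)=M(y)a$ for $a\in\Lambda$. Using this in each of the four
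terms of $D_T(x)$, we obtain
\begin{equation}\label{formula}
D_R(x)=\sum_{i,j}a_i\Delta_{ij}a_j^{-1}\otimes e_{11},\qquad
D_{R^\dagger}(x)=\sum_{i,j}\Delta_{ij}\otimes e_{ij}.
\end{equation}
With $f_i(g)=(\sum_l|z_{il}(g)|^2)^{1/2}$, the Fourier coefficients of
$\Delta_{ij}$ satisfy
$$|\Delta_{ij}(k)|\le C\kappa^{|k|}\sum_hf_i(kh)f_j(h)
=C\kappa^{|k|}\langle kf_j,f_i\rangle.$$
If $T=R$, then $\sum\norm{f_i}_2^2=\norm x_2^2$, and the dual form of rapid
decay is
$$\sum_{|k|=n}\langle kf_j,f_i\rangle^2\le P(n)^2\norm{f_i}_2^2\norm{f_j}_2^2.$$
If $T=R^\dagger$, then $f_i=a_i^{-1}f$ for a single $f$ with
$\norm f_2\le\norm x_2$, and the dual form of Lemma \ref{haagerup} is
$$\sum_{I_n}\langle a_ika_j^{-1}f,f\rangle^2\le P_1(n)^2\norm f_2^4.$$
In both cases,
$$\Big(\sum_{I_n}|\Delta_{ij}(k)|^2\Big)^{1/2}
\le C\kappa^nP_1(n)\norm x_2^2.$$
The part of \eqref{formula} indexed by $I_n$ thus has
$\norm\cdot_{(\infty)}$-norm at most $C\kappa^nP_1(n)^2\norm x_2^2$. For $R$
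this follows from Lemma \ref{haagerup}, and for $R^\dagger$ from rapid decay
for matrices. These bounds are summable in $n$. As $m(1)=0$, the omitted
coefficients are $\Delta_{ii}(1)=\sum_l\norm{M(z_{il})}_2^2\ge0$, and in both
cases their sum is at most $\norm x_2^2$. This proves \eqref{defect}.

Suppose now that $T$ has norm $N$ on $(\cA,\norm\cdot_{(q)})$ for some
$q\ge2$. For $x\in\cA$, put $\alpha=\norm x_{(2q)}$ and
$\beta=\norm{Tx}_{(2q)}$. H\"older's inequality gives
$\norm{yz}_{(q)}\le\norm y_{(2q)}\norm z_{(2q)}$. By \eqref{defect},
$$\beta^2\le\norm{Tx}_2^2+\norm{T(x)T(x)^*}_q
\le2N\alpha\beta+(1+N^2+C)\alpha^2.$$
Thus $T$ is bounded for $\norm\cdot_{(2q)}$. Starting at $q=2$, and using the
density of $\cA$ in $L_2\cap L_q$, we conclude that $R$ is $2^r$-regular for
all $r\ge2$.

Let $M_1,R_1$ and $M_2,R_2$ correspond to $m_1$ and $m_2$. By Lemma
\ref{geometry}(i)--(iii), the maps
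$$S_i(y)=a_{2i-1}M_1(y)+a_{2i}M_2(t^{-1}y)$$
are isometries of $\ell_2(G)$ with orthogonal ranges. The associated
compression is $S(x)=R_1(v_1x)+R_2(v_2x)$, where $v_1=\sum1\otimes e_{2i-1,i}$
and $v_2=\sum t^{-1}\otimes e_{2i,i}$ are isometries in $L(G)^\infty$. Hence it
is $2^r$-regular.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
(2) Since $\cR\ot\cR\cong\cR$, Lemmas \ref{hyperfinite} and \ref{free} give, by
induction, an $\infty$-system for $\cN$. Apply Lemma \ref{systemlemma} and
Proposition \ref{decomp}.

(3) By the Riesz--Thorin theorem, $E$ is an interpolation space for
$(L_{s'},L_s)$ when $s$ is a large power of $2$. Case (a) follows from Lemmas
\ref{gap} and \ref{systemlemma} and Proposition \ref{decomp}.

In case (b), $G$ has the rapid decay property by \cite{dH,DS}. An ICC
hyperbolic group has no nontrivial finite normal subgroup, so it contains a
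hyperbolically embedded free group $\Lambda$ of rank two
\cite[Theorem 6.14]{DGO}. Such a subgroup is undistorted and almost malnormal
\cite[Section 4]{DGO}. Therefore $G$ is hyperbolic relative to $\Lambda$
\cite[Theorem 7.11]{Bo}. In the torsion-free relatively hyperbolic case, an
undistorted free group $\Lambda$ of rank two can be added to the peripheral
family \cite[Theorems 1.2 and 2.3]{MOY}. If $\Lambda=G$, then part (2) applies.
Otherwise use Lemma \ref{group} and Proposition \ref{decomp}.

In (2) and (3) the compression does not depend on $E$. This gives the last
assertion of the theorem.

(1) Choose finite or countably many projections $e_n\in\cM$ of finite trace
whose central supports are pairwise orthogonal with sum $1$. Choose nonzero
projections $f_n\in\cR^\infty$ with $\sum\tau(e_n)\Tr(f_n)=1$. In
$\cM_1=\cM\ot\cR^\infty$, the projection $e=\sum e_n\otimes f_n$ has trace $1$
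and central support $1$, and $\cP=e\cM_1e$ is a diffuse tracial algebra. The
projection $e\otimes1\in\cM_1\ot\LH$ is properly infinite and has central
support $1$, so it is equivalent to $1$. Hence $\cM_1\ot\LH\cong\cP^\infty$
with preservation of the trace.

Take $\cN=\cP*L(\mathbb F_2)$, which is a $II_1$ factor. If $\cM$ is
hyperfinite, then $\cP\hookrightarrow\cR$ by \cite{C}, and we may take
$\cN=\cR$ instead. In both cases, tensoring with a projection of trace one
gives a normal trace-preserving $*$-homomorphism $J:\cM\to\cN^\infty$. It is
$\infty$-regular and $J^\dagger J=\mathrm{id}$. By Lemma \ref{interp},
$Z_E^2(\cM)$ is isomorphic to a complemented subspace of $Z_E^2(\cN^\infty)$,
which is isomorphic to $E(\cN)$ by (2).
\end{proof}

\begin{rmk}\label{p<1}
If $\cN$ is diffuse and $0<p<1$, then no bounded operator $T$ maps $L_p(\cN)$
onto $Z_{L_p}^2(\cN^\infty)=(L_p+L_2)(\cN^\infty)$. Indeed, a unit vector $x$
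is a sum of $n$ elements $x_k$ with $\norm{x_k}_p=n^{-1/p}$. Write
$Tx_k=y_k+z_k$ with $\norm{y_k}_p,\norm{z_k}_2\le Cn^{-1/p}$. Then
$\norm{\sum y_k}_p\le C$ and $\norm{\sum z_k}_2\le Cn^{1-1/p}\to0$. Fatou's
lemma gives $Tx\in L_p(\cN^\infty)$, and this space does not contain
$L_2(\cN^\infty)$.
\end{rmk}

\appendix
\section{Properties of regular operators}

The following interpolation argument is standard. We include it to cover
$q=\infty$ and nonseparable spaces $E$.

\begin{lem}\label{interp}
Let $2<q\le\infty$ and $p=q'$. A $q$-regular operator
$T:L_2(\cM_1)\to L_2(\cM_2)$ has a unique bounded extension to $L_p+L_2$, and
these extensions respect products. The extension maps $Z_E^2(\cM_1)$ boundedly
into $Z_E^2(\cM_2)$ for every interpolation space $E$ of $(L_p,L_q)$.
\end{lem}
\begin{proof}
The first assertion holds because $L_2$ is dense in $L_p+L_2$, whose dual is
$L_2\cap L_q$. Write $Z_r=Z_{L_r}^2$. Up to equivalence of norms,
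$Z_p=L_p+L_2$ and $Z_q=L_2\cap L_q$, so $T$ is bounded on both spaces. Put
$$\nu_x(s)=\mu(s;x)+\norm{\mu(x)\chi_{(1,\infty)}}_2,\qquad0<s<1.$$
Then $\norm x_{Z_E^2}\asymp\norm{\nu_x}_E$. We claim that
\begin{equation}\label{K}
K(t,x;Z_p,Z_q)\asymp K(t,\nu_x;L_p,L_q),\qquad0<t\le1.
\end{equation}

If $x=y+z$, the inequality $\mu(s;x)\le\mu(s/2;y)+\mu(s/2;z)$ yields
$\nu_x(s)\le2\nu_y(s/2)+2\nu_z(s/2)$. This bounds the right side of \eqref{K}
by a multiple of the left side.

Conversely, let $x=v|x|$ and $x_1=v(|x|-\mu(1;x))_+$. We have
$$t\norm{x-x_1}_{(q)}\le t\inf\nu_x\le K(t,\nu_x;L_p,L_q).$$
Also, by \cite[Section 2]{PX},
$$K(t,x_1;L_p,L_q)=K(t,\mu(x_1);L_p,L_q)\le K(t,\nu_x;L_p,L_q).$$
The right support $f$ of $x_1$ has trace at most $1$. Multiplying a
decomposition of $x_1$ on the right by $f$ does not increase the norms of its
terms. Afterwards their $L_p$- and $L_q$-norms coincide with their $Z_p$- and
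$Z_q$-norms. This proves \eqref{K}.

It follows that $K(t,\nu_{Tx};L_p,L_q)\le CK(t,\nu_x;L_p,L_q)$ for $t\le1$.
Both sides are constant for $t\ge1$. Sparr's theorem now gives
$\norm{\nu_{Tx}}_E\le C_E\norm{\nu_x}_E$.
\end{proof}

\end{document}
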